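\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\n{\nabla}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\io{\iota}
\def\f{\varphi}
\def\s{\sigma}
\def\R{\mathbb{R}}
\def\es{\,\lrcorner\,}
\def\Ric{\mathrm{Ric}}
\def\Exp{\mathrm{Exp}}

\newtheorem{ede}{Definition}[section]
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}

\title{Zeros of conformal Killing forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local structure of the zero set of a conformal
Killing $p$-form on a pseudo-Riemannian manifold of dimension at least
$3$. Near each zero, it is diffeomorphic to the zero set of the second
Taylor polynomial of the form. This was known for vector fields and for
normal forms. There is exactly one exception: the zero set of a
$2$-form in signature $(2,2)$ can be the product of a line with any
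closed subset of $\R$. As an application, the connected components of
the zero set are totally umbilical submanifolds in Riemannian
signature, in every degree.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of S. Kobayashi \cite{kob}, the zeros of a Killing vector
field on a Riemannian manifold form totally geodesic submanifolds. The
zeros of a conformal vector field form totally umbilical ones. This was
proved by D.E. Blair \cite{bla} in the compact case, and by F. Belgun,
A. Moroianu and L. Ornea \cite{bmo} in general. A. Derdzinski
\cite{der} then treated all signatures, where quadric singularities
appear.

Conformal vector fields are the first case of a family of equations. A
$p$-form $\s$ on a pseudo-Riemannian manifold $(M^n,g)$, with
$1\le p\le n-1$, is a {\em conformal Killing form} (also called a
twistor form, or a conformal Killing--Yano tensor) if
\begin{equation}\label{ck}
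\n_X\s=X\es\mu+X\wedge\f,\qquad \forall X\in TM,
\end{equation}
for some $(p+1)$-form $\mu$ and $(p-1)$-form $\f$, see \cite{sem}. The
equation is invariant under the change of $(g,\s)$ into
$(e^{2f}g,e^{(p+1)f}\s)$. The form is called {\em normal} if it comes
from a parallel tractor. A. \v Cap, A.R. Gover and M. Hammerl
\cite{cgh} proved that the zero set of a normal solution, of this or of
any other first BGG equation, is locally that of a solution on the flat
model. Normality is a restriction on the conformal holonomy, however,
and it already fails for most Killing vector fields. For
$2\le p\le n-2$, a general solution provides neither a parallel tractor
nor a flow. We ask whether its zero set still looks like a flat one.

The answer involves two kinds of zeros.

\begin{ede}
A zero $x$ of a conformal Killing $p$-form $\s$ is {\em linear} if, for
some function $f$, the second covariant derivative of $e^{(p+1)f}\s$
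with respect to $e^{2f}g$ vanishes at $x$. Otherwise it is {\em
nonlinear}.
\end{ede}

Let $Z$ be the zero set of $\s$. For $x\in Z$ we consider the
polynomial
$$\s_0(v):=\n_v\s+\tfrac12\n^2_{v,v}\s,\qquad v\in T_xM,$$
which is a conformal Killing form on the flat space $T_xM$. We denote by
$\Exp$ the local diffeomorphism from $T_xM$ to $M$ given by the
conformal geodesics issued from $x$ with zero acceleration (see
\eqref{cg} below). All data are smooth. Our main result is

\begin{ath}\label{main}
Let $\s$ be a conformal Killing $p$-form on a pseudo-Riemannian
manifold of dimension $n\ge3$. If $p=2$, assume that the signature is
not $(2,2)$. Then, for each $x\in Z$, a local diffeomorphism
$(T_xM,0)\to(M,x)$ maps the zero set of $\s_0$ onto $Z$. More
precisely, the following equalities of germs at $x$ hold.
\begin{enumerate}
\item[(i)] If $x$ is linear and $g$ is chosen so that $(\n^2\s)_x=0$,
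then $Z$ is the submanifold $\Exp\{v:\n_v\s=0\}$.
\item[(ii)] If $x$ is nonlinear, then
$Z=\Exp\{v: g(v,v)=0,\ \s_0(v)=0\}$.
\end{enumerate}
\end{ath}

Thus $Z$ is locally a real algebraic set, determined by the $2$-jet of
$\s$ at one point. In the excluded case this fails completely.

\begin{ath}\label{exc}
For every closed set $F\subset\R$, there are a Ricci-flat metric of
signature $(2,2)$ on $\R^4$ and a conformal Killing $2$-form whose zero
set is $\R\times F\times\{(0,0)\}$.
\end{ath}

The proof of Theorem \ref{main} starts from the idea of \cite{bmo}.
There, an accumulation point of zeros of a vector field is joined to the
nearby zeros by geodesics, and Taylor expansion along them shows that
the second derivative of the field lies in a subspace determined by the
first. We carry this out for forms in Theorem \ref{lim}, with estimates
which remain valid when the geodesics approach the light cone. In
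\cite{bmo} one concludes by the criterion of Beig and Capocci
\cite{cap}, which turns the field into a Killing field. We replace this
step by an analysis of $\s$ along conformal geodesics (Theorem
\ref{geo}), where the integrability conditions of \eqref{ck} eliminate
the curvature terms that could destroy the zeros.

As an application, we extend the theorem of Blair and
Belgun--Moroianu--Ornea to all degrees (Theorem \ref{riem}), and we show
that in Lorentzian signature the only singularities of $Z$ are quadratic
cones (Theorem \ref{lor}).

For $p=1$, and dually for $p=n-1$, Theorem \ref{main} is due to
Derdzinski \cite{der}, up to the choice of the chart. In the other
degrees, the closest results known to us are those of \cite{cgh} and of
S. Curry, A.R. Gover and D. Snell \cite[Section 7]{cgs}. The latter
prove, in Riemannian signature, that the zero set of a normal form with
decomposable tractor is a point or a distinguished submanifold. They
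remove normality in degree at most one, and weaken it in higher degree
under further hypotheses on the tractor. Theorem \ref{riem} needs neither
normality nor decomposability. In the opposite direction, W. Kry\'nski
\cite{kry} recently realized conformal geodesics of anti-self-dual
$4$-manifolds as zero curves of gauged conformal Killing forms.

\section{Proof of the main result}

We identify vectors and $1$-forms by $g$, and put $q:=n-p$,
$\e_X:=X\wedge\cdot$ and $\io_X:=X\es\cdot$, so that
$\e_X\io_Y+\io_Y\e_X=g(X,Y)$. A lower index $i$ refers to a frame
$(e_i)$, an upper one to the dual frame, and repeated indices are summed.
On $k$-forms, $\e^i\io_i=k$ and $\io^i\e_i=n-k$. The curvature
$R_{X,Y}=\n^2_{X,Y}-\n^2_{Y,X}$ acts on forms as a derivation. We set
$$R^+_X:=\e^iR_{X,e_i},\qquad R^-_X:=\io^iR_{X,e_i},\qquad
K:=-\e^iR^-_i=-\io^iR^+_i,$$
$$A_X:=\frac1pR^+_X,\qquad B_X:=\frac1qR^-_X+\frac1{pq}\io_XK.$$

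When a vector $v$ is fixed, we write $\e:=\e_v$, $\io:=\io_v$ and
$\d:=g(v,v)=\e\io+\io\e$. Let $N$ be the derivation extending the
symmetric endomorphism $J:Y\mapsto R_{Y,v}v$. From
$[R_{v,Y},\e]=-\e_{JY}$ and $[R_{v,Y},\io]=-\io_{JY}$ we get
\begin{gather}
\e R^+_v=-R^+_v\e,\qquad \io R^-_v=-R^-_v\io,\label{anti}\\
\io R^+_v+R^+_v\io=-N,\qquad \e R^-_v+R^-_v\e=N-\Ric(v,v).\label{N}
\end{gather}
The relations \eqref{anti} use only the algebraic symmetries of $R$, so
they also hold with $\n_YR$ in place of $R$.

The next lemma is a form of the known prolongation of \eqref{ck}, cf.
\cite{sem}, \cite{gs}.

\begin{elem}\label{prol}
The $p$-form $\rho:=-d\f/p$ satisfies
\begin{gather}
\n_X\mu=\e_X\rho+A_X\s,\qquad \n_X\f=-\io_X\rho+B_X\s,\label{pr}\\
R_{X,Y}\s=(\io_YA_X-\io_XA_Y+\e_YB_X-\e_XB_Y)\s.\label{int}
\end{gather}
A zero $x$ is linear if and only if $\rho_x$ lies in the image of the
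map
$$L:T_xM\to\Lambda^pT_xM,\qquad L(W):=\io_W\mu-\e_W\f.$$
\end{elem}

\begin{proof}
By \eqref{ck}, $d\s=(p+1)\mu$ and $\io^i\n_i\s=(q+1)\f$. Hence $d\mu=0$
and $\io^i\n_i\f=0$. Differentiating \eqref{ck} gives
\begin{equation}\label{ric}
R_{X,Y}\s=\io_Y\n_X\mu-\io_X\n_Y\mu+\e_Y\n_X\f-\e_X\n_Y\f.
\end{equation}
We take $Y=e_i$ and apply $\e^i$, respectively $\io^i$:
$$R^+_X\s=p\n_X\mu+\e_Xd\f,\qquad
R^-_X\s=q\n_X\f+\io_X\io^i\n_i\mu.$$
The first equation is the first half of \eqref{pr}. It implies
$\io^i\n_i\mu=q\rho-K\s/p$, whence the second half. When \eqref{pr} is
inserted in \eqref{ric}, the terms in $\rho$ cancel, leaving \eqref{int}.

At a zero $x$ we have $\n^2_{X,Y}\s=(\io_Y\e_X-\e_Y\io_X)\rho$. Since
$(\io\e-\e\io)^2=\d^2$, this tensor vanishes if and only if $\rho_x=0$.
Under a conformal change, $\mu$ and $\f$ become
$e^{(p+1)f}(\mu+\e_{df}\s)$ and $e^{(p-1)f}(\f+\io_{df}\s)$. Suppose that
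$f(x)=0$ and $df_x=W$. Then $d\f$ changes at $x$ by
$$(p-1)\e_W\f+\e^i\io_W(\io_i\mu+\e_i\f)=p\,\e_W\f-p\,\io_W\mu,$$
so $\rho_x$ becomes $\rho_x+L(W)$.
\end{proof}

In particular, with $\mu,\f,\rho$ evaluated at $x$,
\begin{equation}\label{s0}
\s_0(v)=\io_v\mu+\e_v\f+\tfrac12(\io_v\e_v-\e_v\io_v)\rho.
\end{equation}
Its derivative in the direction $X$ is
$\io_X(\mu+\e_v\rho)+\e_X(\f-\io_v\rho)$. So $\s_0$ is a conformal
Killing form on $T_xM$, with the same $\mu,\f,\rho$ at the origin as $\s$
has at $x$.

Following \cite{fs}, a {\em conformal geodesic} is a curve $\gamma$,
with velocity $v$, together with a vector field $b$ along it, such that
\begin{equation}\label{cg}
\n_vv=-2g(b,v)v+g(v,v)b,\qquad
\n_vb=g(b,v)b-\tfrac12g(b,b)v+P(v),
\end{equation}
where $P$ is the Schouten tensor. This system is conformally invariant,
the $1$-form $b$ being replaced by $b-df$. Let $\gamma_v$ be the solution
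with initial point $x$, initial velocity $v$ and $b(0)=0$, and put
$\Exp(v):=\gamma_v(1)$. Then $\Exp(tv)=\gamma_v(t)$, so $\Exp$ is a local
diffeomorphism at $0$. If $v$ is null, $\gamma_v$ is a reparametrized
null geodesic. Hence $\Exp$ and $\exp_x$ map the germ of each null line
to the same curve, and the germ of the null cone to the same set.

Theorem \ref{main} is a consequence of the next two statements.

\begin{ath}\label{lim}
Let $x\in Z$.
\begin{enumerate}
\item[(a)] If $v\in T_xM$ is null and small enough, and $\exp_xv\in Z$,
then $\io_v\n_v\s=0$ and $\e_v\n_v\s=0$.
\item[(b)] If $\exp_xv_k\in Z$ for a sequence of non-null vectors
$v_k\to0$, then $x$ is linear.
\end{enumerate}
\end{ath}

\begin{ath}\label{geo}
Let $x\in Z$ and let $v\in T_xM$ be small.
\begin{enumerate}
\item[(a)] If $v$ is not null, $\n_v\s=0$ and $(\n^2\s)_x=0$, then
$\Exp(v)\in Z$.
\item[(b)] If $v$ is null and $\io_v\n_v\s=0$, $\e_v\n_v\s=0$, then,
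under the hypothesis of Theorem \ref{main}, $\Exp(v)\in Z$ if and only
if $\s_0(v)=0$.
\end{enumerate}
\end{ath}

In both theorems, ``small'' refers to a neighborhood of $0$ in $T_xM$
which does not depend on $v$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $V:=\{v:\n_v\s=0\}$. By Theorem \ref{geo}, $Z$ contains the germ
$\Exp(V)$. In a local trivialization, compose $\s$ with a projection onto
the image of $(\n\s)_x$. The resulting map is a submersion at $x$. Its
zero set is a submanifold of dimension $\dim V$ which contains $Z$, hence
$\Exp(V)$. So the three germs coincide.

(ii) By Theorem \ref{lim} (b), the zeros near $x$ are of the form
$\Exp(v)$ with $v$ null. For $v$ null, \eqref{s0} reads
$\s_0(v)=\n_v\s-\e_v\io_v\rho$. Each of the conditions $\Exp(v)\in Z$
and $\s_0(v)=0$ therefore implies $\io_v\n_v\s=0$ and $\e_v\n_v\s=0$, the
former by Theorem \ref{lim} (a). They are then equivalent by Theorem
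\ref{geo} (b).

For the first assertion, we apply (i) and (ii) to $\s_0$ as well. If $x$
is linear, both zero sets are submanifolds of dimension $\dim V$. If $x$
is nonlinear, the zeros of $\s_0$ near $0$ are null, so $\Exp$ maps them
onto $Z$.
\end{proof}

Theorem \ref{geo} is proved in the next section. For Theorem \ref{lim} we
need a consequence of the integrability condition \eqref{int}.

\begin{elem}\label{D}
If $g(v,w)=1$, then
$(\io A_v-\e B_v)\s=C_1\io\s+C_2\e\s+\d C_3\s$, where the operators $C_j$
are universal polynomials in $v$, $w$ and $R$.
\end{elem}

\begin{proof}
We compute modulo terms of the type on the right. By \eqref{anti},
\begin{equation}\label{AB}
\e\io A_v=\d A_v+\io A_v\e,\qquad \io B_v=-\tfrac1qR^-_v\io.
\end{equation}
Moreover, every skew-symmetric endomorphism $T$ satisfies
\begin{equation}\label{T}
\e\io T\s=T\e\io\s-\e_{Tv}\io\s+\io_{Tv}\e\s.
\end{equation}
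Apply $\e\io$ to \eqref{int} with $X=v$, $Y=w$. The left side is
negligible by \eqref{T}. On the right, the second term gives $0$ and the
fourth gives $-\d\e B_w\s$. The other two give
$$-\io A_v\s+\io_w\e\io A_v\s\qquad\text{and}\qquad
\e B_v\s-\e\e_w\io B_v\s,$$
and we conclude by \eqref{AB}.
\end{proof}

Along a geodesic with velocity $v$, we trivialize the bundles by parallel
transport and put
$$\a:=\e\f,\qquad \b:=\io\mu,\qquad \tau:=\b-\a.$$
Equations \eqref{ck} and \eqref{pr} give
\begin{gather}
\s'=\a+\b,\qquad \d\a=\e\io\s',\qquad \d\b=\io\e\s',\label{o1}\\
\a'=-\e\io\rho+\e B_v\s,\qquad \b'=\io\e\rho+\io A_v\s.\label{o2}
\end{gather}
Together with \eqref{AB}, this yields
\begin{equation}\label{jac}
\begin{split}
(\io\s)''&=\tfrac1q\e R^-_v(\io\s)+\d(B_v\s-\io\rho),\\
(\e\s)''&=\io A_v(\e\s)+\d(A_v\s+\e\rho).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{lim}]
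Fix a Euclidean norm on $T_xM$. Let $\exp_x(\ell v)$ be a zero, with
$\|v\|=1$ and $\ell>0$ small. We work on the geodesic $\exp_x(tv)$,
$0\le t\le\ell$. The constants in the symbols $O(\cdot)$ are independent
of $v$, $\ell$ and $t$. In particular they are independent of $\d$.

A vector-valued function $u$ vanishing at $0$ and at $\ell$ satisfies
$\max\|u\|\le\ell^2\max\|u''\|$. Hence $\s=O(\ell^2)$. For $u=\io\s$ and
$u=\e\s$, \eqref{jac} gives $\max\|u\|\le C\ell^2(\max\|u\|+|\d|)$. So,
for $\ell$ small,
\begin{equation}\label{est}
\io\s=O(|\d|\ell^2),\qquad \e\s=O(|\d|\ell^2).
\end{equation}
If $\d=0$, both functions vanish identically, which proves (a).

Suppose now that $\d\ne0$. We can choose $w$ bounded with $g(v,w)=1$. By
\eqref{o2}, \eqref{est} and Lemma \ref{D},
$$\tau'=\d\rho+(\io A_v-\e B_v)\s=\d\rho_x+O(|\d|\ell).$$
As $\tau(0)=L(v)$, we get $\tau(t)=L(v)+t\d\rho_x+O(|\d|\ell^2)$. On the
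other hand, $\d\tau$ is the derivative of $(\io\e-\e\io)\s$ by
\eqref{o1}, so the integral of $\tau$ over $[0,\ell]$ is zero.
Integrating and dividing by $\d\ell^2/2$, we obtain
$$\rho_x+L\Big(\frac{2v}{\d\ell}\Big)=O(\ell).$$
Under the hypothesis of (b), this holds for a sequence of values of
$\ell$ tending to $0$. The image of $L$ is closed, so it contains
$\rho_x$, and $x$ is linear by Lemma \ref{prol}.
\end{proof}

\section{Conformal Killing forms along conformal geodesics}

We begin with some contraction formulas.

\begin{elem}\label{alg}
At a point where $\Ric=0$, we have
\begin{gather}
K\io_X-\io_XK=2R^-_X,\qquad K\e_X-\e_XK=2R^+_X,\label{a1}\\
\e^iK\n_i\s=(p-1)K\mu,\qquad \io^iK\n_i\s=(q-1)K\f,\label{a2}\\
R^+_i\n^i\s=K\mu,\qquad R^-_i\n^i\s=K\f,\qquad
R_{X,e_i}\n^i\s=R^-_X\mu+R^+_X\f,\label{a3}\\
\begin{split}
\e^iR^-_X\n_i\s&=-(p-1)R^-_X\mu-R^+_X\f,\\
\io^iR^+_X\n_i\s&=-R^-_X\mu-(q-1)R^+_X\f.
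\end{split}\label{a4}
\end{gather}
\end{elem}

\begin{proof}
Write $R_{e_i,e_j}=R_{ijkl}\e^k\io^l$. Since all traces of $R$ vanish,
$$R^+_i=R_{ijkl}\e^j\e^k\io^l,\qquad R^-_i=-R_{ijkl}\e^k\io^j\io^l,\qquad
K=R_{ijkl}\e^i\e^k\io^j\io^l.$$
The commutator of $K$ with $\io_X$, or with $\e_X$, has two terms. They
are equal by pair symmetry, which gives \eqref{a1}. The Bianchi identity
says that $\e^iR^+_i=0$ and $\io^iR^-_i=0$. With \eqref{a1} it implies, on
$k$-forms,
$$\e^iK\io_i=(k-2)K,\qquad \io^iK\e_i=(n-k-2)K,\qquad
\e^iK\e_i=0,\qquad\io^iK\io_i=0.$$
Now \eqref{a2} follows from \eqref{ck}. The first two formulas of
\eqref{a3} follow from \eqref{a1} and \eqref{a2}, and the third from
$R_{X,e_i}e^i=0$. Finally,
$\io_X\n_i\s=-\io_i\io_X\mu+g(X,e_i)\f-\e_i\io_X\f$, so
\begin{align*}
2\e^iR^-_X\n_i\s&=\e^iK\io_X\n_i\s-\e^i\io_XK\n_i\s\\
&=\big(\e_XK\f-(p-2)K\io_X\mu\big)-\big(K\n_X\s-(p-1)\io_XK\mu\big)\\
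&=-2(p-1)R^-_X\mu-2R^+_X\f.
\end{align*}
The last formula is obtained by exchanging $(\e,\mu,p)$ and
$(\io,\f,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
We may assume that $v\ne0$, so that $\gamma:=\gamma_v|_{[0,1]}$ is an
embedded arc. The Hodge star preserves conformal Killing forms, as well
as the hypotheses and the conclusions, so we may also assume that
$p\le n-2$.

\smallskip
{\em Step 1: choice of the metric.} We use a standard normalization, cf.
\cite{be}. Choose $f$ with $f(x)=0$ and $df=b$ along $\gamma$. For the
metric $e^{2f}g$, the system \eqref{cg} says that $\gamma$ is a geodesic
and that $P(v)=0$. In coordinates $(t,y^j)$ in which
$\gamma=\{y=0\}$, we thus have $P=P_{jk}(t)\,dy^jdy^k$ along $\gamma$.
Since $P$ transforms into $P-\n df+df\otimes df-\frac12g(df,df)g$, a
second rescaling, by the function $\frac12P_{jk}(t)y^jy^k$, makes $P$
vanish along $\gamma$. Both functions vanish to second order at $x$, so
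$\mu_x$, $\f_x$, $\rho_x$ and $\s_0$ are unchanged. From now on,
{\em $\gamma$ is a geodesic along which $\Ric=0$}.

\smallskip
{\em Step 2: the derivative of $\rho$.} If $p=1$, then $\s$ is a vector
field with $\mathcal L_\s g=2\f g$, so $\mathcal L_\s P=-\n d\f=\n\rho$.
As $P$ vanishes along $\gamma$, we get
\begin{equation}\label{p1}
\rho'=(\n_\s P)(v).
\end{equation}
For $p\ge2$, let $Y$ be parallel along $\gamma$. Differentiating
\eqref{pr}, we have
\begin{align*}
R_{v,Y}\f&=-\io_Y\rho'+\io\n_Y\rho+(B_Y\s)'-(\n_YB)_v\s-B_v\n_Y\s,\\
R_{v,Y}\mu&=\e_Y\rho'-\e\n_Y\rho+(A_Y\s)'-(\n_YA)_v\s-A_v\n_Y\s.
\end{align*}
We take $Y=e_i$, and apply $\e^i\io$ to the first line and $\io^i\e$ to
the second. This removes $\n_Y\rho$. By \eqref{anti} for $\n_YR$, the
terms in $\n_YB$ and $\n_YA$ become linear in $\io\s$ and in $\e\s$
respectively. Put
$$m:=R^-_v\mu,\qquad h:=R^+_v\f.$$
The left sides become $-\io h$ and $-\e m$, and \eqref{anti} gives
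\begin{equation}\label{mh}
\io m=-R^-_v\b,\qquad \e h=-R^+_v\a.
\end{equation}
From $\e^iB_i\s=0$, $\io^iA_i\s=-K\s/p$ and \eqref{a4} we find
\begin{align*}
\e^i\io B_i\s&=B_v\s,&
q\,\e^i\io B_v\n_i\s&=R^-_v\s'+(p-1)\io m+\io h,\\
\io^i\e A_i\s&=A_v\s+\tfrac1p\e K\s,&
p\,\io^i\e A_v\n_i\s&=R^+_v\s'+\e m+(q-1)\e h.
\end{align*}
Consequently, for some smooth operators $G_1,G_2$ along $\gamma$,
\begin{align}
(p-1)\io\rho'={}&-\tfrac{q-1}q\io h+\tfrac1qR^-_v\big(\a-(p-2)\b\big)
-(B_v\s)'+G_1\io\s,\label{r1}\\
(q-1)\e\rho'={}&\tfrac{p-1}p\e m-\tfrac1pR^+_v\big(\b-(q-2)\a\big)
+\big(A_v\s+\tfrac1p\e K\s\big)'+G_2\e\s.\label{r2}
\end{align}

\smallskip
{\em Step 3: proof of} (a). Here $\equiv$ denotes equality modulo terms
which are linear in $(\s,\a,\b)$, with smooth coefficients along
$\gamma$. We claim that $\rho'\equiv0$. For $p=1$ this is \eqref{p1}, so
let $p\ge2$.

Differentiate \eqref{int} in the direction $e^i$, and put $X=v$, $Y=e_i$:
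$$R_{v,e_i}\n^i\s\equiv(\io_iA_v-\io A_i+\e_iB_v-\e B_i)\n^i\s.$$
The left side is $m+h$. By \eqref{a1}, $\io K\mu\equiv-2m$ and
$\e K\f\equiv-2h$. Lemma \ref{alg} then evaluates the four terms on the
right:
\begin{align*}
\io_iA_v\n^i\s&=-\tfrac1p\big(m+(q-1)h\big),\\
-\io A_i\n^i\s&=-\tfrac1p\io K\mu\equiv\tfrac2pm,\\
\e_iB_v\n^i\s&\equiv-\tfrac1q\big((p-1)m+h\big)+\tfrac{2(p-1)}{pq}m,\\
-\e B_i\n^i\s&=-\tfrac{n-1}{pq}\e K\f\equiv\tfrac{2(n-1)}{pq}h.
\end{align*}
Adding them, we obtain
$$\frac{n-2}{pq}\big((p-1)m+(q-1)h\big)\equiv0.$$
Since $\io m\equiv0$ and $\e h\equiv0$ by \eqref{mh}, and $p,q\ge2$, it
follows that $\io h\equiv0$ and $\e m\equiv0$. Then \eqref{r1} and
\eqref{r2} give $\io\rho'\equiv0$ and $\e\rho'\equiv0$. As
$\d=\e\io+\io\e\ne0$, the claim follows.

In view of \eqref{o1} and \eqref{o2}, $(\s,\a,\b,\rho)$ thus solves a
homogeneous linear system along $\gamma$. At $x$ we have $\s=0$,
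$\rho=0$ and $\s'=0$, hence also $\a=0$ and $\b=0$ by \eqref{o1}. So $\s$
vanishes along $\gamma$.

\smallskip
{\em Step 4: the null case.} Assume the hypotheses of (b). We will show
that $\s'''=0$. This gives $\s(\gamma(t))=\s_0(tv)$ in the parallel
trivialization, and so proves (b).

Since $\d=0$, the equations \eqref{jac} are homogeneous in $\io\s$ and
$\e\s$, and the initial data vanish. Hence $\io\s=0$ and $\e\s=0$ along
$\gamma$. It follows that $\s$, $\a$ and $\b$ take values in
$\ker\io\cap\ker\e$. For $\eta$ in this space, \eqref{N} and \eqref{a1}
give
\begin{equation}\label{eta}
\io R^+_v\eta=-N\eta,\qquad \e R^-_v\eta=N\eta,\qquad
\io\e K\eta=-\e\io K\eta=2N\eta.
\end{equation}
Thus $(\io A_v-\e B_v)\s=-\frac{n-2}{pq}N\s$, and Lemma \ref{D} shows that
$N\s=0$. By \eqref{eta}, the forms $\io A_v\s$, $\e B_v\s$ and
$\io\e K\s$ all vanish. So \eqref{o2} yields $\s''=-2\e\io\rho$, and we
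have to prove that $E:=\e\io\rho'$ is zero.

If $p=1$, then $\s$ is proportional to $v$, and $\rho'=0$ by \eqref{p1}.
If $p\ge2$, we apply $\e$ to \eqref{r1} and $\io$ to \eqref{r2}. By
\eqref{mh} and \eqref{eta}, $\e\io h=-N\a$ and $\io\e m=N\b$, so
\begin{equation}\label{E}
(p-1)E=N\a-\frac{p-2}qN\b,\qquad -(q-1)E=N\b-\frac{q-2}pN\a.
\end{equation}
We prove in Step 5 that $N\a=N\b$. Eliminating $E$ from \eqref{E} then
gives $\frac{n(n-2)}{pq}N\a=0$, and therefore $E=0$.

\smallskip
{\em Step 5: the equality $N\tau=0$, for $2\le p\le n-2$.} Fix a point of
$\gamma$. Let $S$ be a complement of $\R v$ in $v^\perp$; it is
nondegenerate, of dimension $n-2$. Since $\io\tau=0$ and $\e\tau=0$, we
can write $\tau=v\wedge\theta$ with $\theta\in\Lambda^{p-1}S$.

Let $a\in S\otimes\mathbb C$ be null. The operators $\e,\io,\e_a,\io_a$
anticommute and have square zero, so their product $\Pi:=\e_a\io_a\e\io$
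annihilates the image of each of them. Extend $v$ and $a$ to a
neighborhood of the point by radial parallel transport. By \eqref{ric},
$\Pi R_{v,a}\s=0$ on this neighborhood. Differentiating in the direction
$a$, we get
$$\Pi(\n_aR)_{v,a}\s+\Pi R_{v,a}(\io_a\mu+\e_a\f)=0.$$
The first term vanishes by \eqref{T}. The second equals
$\Pi(\io_u\mu+\e_u\f)$, where $u:=R_{v,a}a$. Since $\e\io\mu=\e\b=0$ and
$\e\io\f=-\io\a=0$, we have $\e\io(\io_u\mu+\e_u\f)=-g(u,v)\tau$. Also
$g(u,v)=g(Ja,a)$. Therefore
\begin{equation}\label{prod}
g(Ja,a)\,\e_a\io_a\theta=0\qquad
\text{for every null }a\in S\otimes\mathbb C.
\end{equation}

One of the two factors vanishes on the whole complex null cone of $S$.
For $n\ge5$, this is because the cone is irreducible. For $n=4$, we have
$p=2$, so the signature is Lorentzian and $S$ is definite. The cone then
consists of two conjugate lines, while $J$ and $\theta$ are real.

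If the first factor vanishes, $g(J\cdot,\cdot)$ is a multiple of $g$ on
$S$. Its trace is $\Ric(v,v)=0$. So $J(S)\subset\R v$, and
$N\tau=v\wedge N\theta=0$. If the second factor vanishes, then
$\e_a\io_a\theta=g(a,a)\theta_1$ for all $a$ and some fixed $\theta_1$.
For non-null $a$, this implies $\e_a\theta_1=0$ and
$\io_a\theta=\io_a\theta_1$. Since $1\le p-1<\dim S$, we deduce first
$\theta_1=0$ and then $\theta=0$. In both cases $N\tau=0$.
\end{proof}

The hypothesis on the signature was used only to exploit \eqref{prod}. In
signature $(2,2)$ the null cone of $S$ consists of two real lines, and
each factor may vanish on just one of them. This does happen, on
the well-known neutral pp-waves (see \cite{dw} for this type of metric).

\begin{proof}[Proof of Theorem \ref{exc}]
Let $k$ be a smooth function on $\R$ with zero set $F$. On $\R^4$, with
coordinates $(x_1,x_2,y_1,y_2)$ and $k=k(x_2)$, put
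$$\theta^1=dx_1,\qquad\theta^2=dx_2,\qquad \eta_1=dy_1+k'dx_1,\qquad
\eta_2=dy_2,$$
and $g=\theta^i\otimes\eta_i+\eta_i\otimes\theta^i$. The Levi-Civita
connection is given by
$$\n\theta^1=\n\theta^2=0,\qquad \n\eta_1=-k''\theta^1\otimes\theta^2,
\qquad \n\eta_2=k''\theta^1\otimes\theta^1.$$
The curvature is a multiple of
$k'''(\theta^1\wedge\theta^2)\otimes(\theta^1\wedge\theta^2)$, so $g$ is
Ricci-flat. The forms
$$\Sigma_0=\theta^1\wedge\eta_1-\theta^2\wedge\eta_2,\qquad
\Sigma_1=\theta^1\wedge\eta_2,\qquad \Sigma_2=\theta^2\wedge\eta_1$$
are parallel and linearly independent. Consider
$$\s:=y_1\Sigma_0-2k\Sigma_1+2y_2\Sigma_2.$$
For $X$ metrically dual to $\eta_1$, $\eta_2$, $\theta^1$, $\theta^2$, the
derivative $\n_X\s$ equals $-k'\Sigma_0$, $-2k'\Sigma_1$, $\Sigma_0$,
$2\Sigma_2$ respectively. These are also the values of
$X\es\mu+X\wedge\f$ for
$$\mu=\theta^2\wedge\eta_1\wedge\eta_2
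+k'\theta^1\wedge\theta^2\wedge\eta_2,\qquad \f=\eta_1+k'\theta^1.$$
So $\s$ is a conformal Killing form, and its zero set is
$\{k(x_2)=y_1=y_2=0\}$.
\end{proof}

\noindent{\bf Remark.} Analyticity does not restore Theorem \ref{main} in
this case. Here $\rho=k''\theta^1\wedge\theta^2$. For $k=x_2^3$, the
origin is thus a linear zero and $\s_0$ vanishes on a plane, whereas $Z$
is a line.

\section{The zero set in Riemannian and Lorentzian signature}

We now apply Theorem \ref{main} to definite metrics.

\begin{ath}\label{riem}
Let $\s\ne0$ be a conformal Killing $p$-form on a connected Riemannian
manifold of dimension $n\ge3$. Then its nonlinear zeros are isolated in
$Z$. The connected components of $Z$ are closed, embedded, totally
umbilical submanifolds, of codimension at least $\min(p,n-p)+1$. A
conformal geodesic which has second order contact with a component
remains in it for some time. In particular, the one-dimensional components
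are conformal geodesics.
\end{ath}

Points count as totally umbilical. In positive dimension, the property of
conformal geodesics stated here is the weak conformal circularity of
\cite{bel} and \cite{cgs}. It characterizes the distinguished
submanifolds of \cite{cgs}, and is stronger than umbilicity in
codimension at least two.

\begin{proof}
There are no non-zero null vectors, so nonlinear zeros are isolated by
Theorem \ref{main} (ii). Let $x$ be a linear zero, and choose $g$ with
$\rho_x=0$. Near $x$ we have $Z=\Exp(V)$ where, by \eqref{o1},
$$V=\{v\in T_xM:\io_v\mu=0,\ \e_v\f=0\}.$$
So each component is a closed embedded submanifold. The curves $\gamma_v$
have zero acceleration at $x$, so the second fundamental form of $Z$
vanishes at $x$ for this metric. Umbilicity at a point is conformally
invariant, hence the components are totally umbilical.

A conformal geodesic with initial data $(v,b)$ at $x$ has second order
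contact with $Z$ if and only if $v\in V$ and $b\in V$, by \eqref{cg}. In
that case $L(b)=0$. A rescaling with $f(x)=0$ and $df_x=b$ then preserves
the condition $\rho_x=0$ and turns the curve into $\gamma_v$, which lies
in $Z$ near $x$.

If $\mu_x$ and $\f_x$ both vanish at a linear zero, then $V=T_xM$ and $x$
is interior to $Z$. This applies to every point in the closure of the
interior of $Z$. The interior is therefore closed, hence empty, and
$(\mu_x,\f_x)\ne0$ at each linear zero. If $\mu_x\ne0$, it is a
$(p+1)$-form on $V^\perp$, so $\dim V\le n-p-1$. If $\f_x\ne0$, it is a
$(p-1)$-form divisible by every vector of $V$, so $\dim V\le p-1$.
\end{proof}

The bound on the codimension is attained on $\R^n$ by one of the forms
$v\mapsto\io_v\mu$ and $v\mapsto\e_v\f$, with $\mu$ and $\f$ constant and
decomposable.

In Lorentzian signature, the nonlinear zeros have the same shape as for
vector fields.

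\begin{ath}\label{lor}
Let $x$ be a nonlinear zero of a conformal Killing form on a Lorentzian
manifold of dimension $n\ge3$. Then there is a subspace $H\subset T_xM$
such that, near $x$, $Z=\Exp\{v\in H:g(v,v)=0\}$.
\end{ath}

\begin{proof}
For a form $\eta$ on $T_xM$, let $C(\eta)$ be the set of null $v$ with
$\e_v\io_v\eta=0$. Two independent null vectors $v,w$ span a Lorentzian
plane. Decomposing $\eta$ with respect to this plane, we see that both lie
in $C(\eta)$ if and only if the skew-symmetric endomorphism $v\wedge w$
annihilates $\eta$. Hence, if an intersection of sets $C(\eta)$ spans a
subspace $U$, the forms concerned are annihilated by $\Lambda^2U$, and
the intersection is the whole null cone of $U$.

Let $U$ be the span of $C(\mu)\cap C(\f)$. The null zeros of $\s_0$ are
the vectors $v$ of the null cone of $U$ satisfying
$\n_v\s=\e_v\io_v\rho$. If $\dim U\le2$, this cone consists of at most
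two lines. On each of them, $\s_0$ either vanishes or has an isolated zero
at $0$, and the result follows.

If $\dim U\ge3$, the group $\mathrm{SO}_0(U)$ fixes $\mu$ and $\f$ and
acts transitively on the null lines of $U$. So $\n_v\s$ vanishes either
for all null $v\in U$, or for no non-zero one. In the first case the null
zeros of $\s_0$ form the cone $C(\mu)\cap C(\f)\cap C(\rho)$, and we take
for $H$ its span. In the second case $\|\n_v\s\|\ge c\|v\|$ on the null
cone of $U$, for some $c>0$, and we take $H=0$.
\end{proof}

In higher signature, the algebraic sets of Theorem \ref{main} need not be
cones. Let $u_1,u_2,u_3,u^1,u^2,u^3$ be a basis of $\R^{3,3}$ whose only
non-zero scalar products are $g(u_i,u^i)=1$. Take $\mu=0$, $\f=u_1$ and
$\rho=u^1\wedge u_2+u^2\wedge u_3$ in \eqref{s0}. Then $0$ is a nonlinear
zero, and the nearby zeros are the null solutions of
$v\wedge(u_1-\io_v\rho)=0$. They form the twisted cubic
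$t\mapsto tu_1-t^2u_2+t^3u_3$, a null curve which is not a geodesic.
Derdzinski's umbilicity theorem therefore does not extend to forms in
arbitrary signature, although the comparison with the flat model does,
apart from the case of Theorem \ref{exc}.

\begin{thebibliography}{22}

\bibitem{be} T.N. Bailey, M.G. Eastwood, {\em Conformal circles and
parametrizations of curves in conformal manifolds}, Proc. Amer. Math.
Soc. {\bf 108} (1990), 215--221.

\bibitem{bel} F. Belgun, {\em Geodesics and submanifold structures in
conformal geometry}, J. Geom. Phys. {\bf 91} (2015), 172--191.

\bibitem{bmo} F. Belgun, A. Moroianu, L. Ornea, {\em Essential points of
conformal vector fields}, J. Geom. Phys. {\bf 61} (2011), 589--593.

\bibitem{bla} D.E. Blair, {\em On the zeros of a conformal vector field},
Nagoya Math. J. {\bf 55} (1974), 1--3.

\bibitem{cgh} A. \v Cap, A.R. Gover, M. Hammerl, {\em Normal BGG solutions
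and polynomials}, arXiv:1201.0799.

\bibitem{cap} M.S. Capocci, {\em Essential conformal vector fields},
Class. Quantum Grav. {\bf 16} (1999), 927--935.

\bibitem{cgs} S.N. Curry, A.R. Gover, D. Snell, {\em Conformal
submanifolds, distinguished submanifolds, and integrability},
arXiv:2309.09361.

\bibitem{der} A. Derdzinski, {\em Zeros of conformal fields in any metric
signature}, arXiv:1011.5524.

\bibitem{dw} M. Dunajski, S. West, {\em Anti-self-dual conformal
structures in neutral signature}, arXiv:math/0610280.

\bibitem{fs} H. Friedrich, B.G. Schmidt, {\em Conformal geodesics in
general relativity}, Proc. Roy. Soc. London Ser. A {\bf 414} (1987),
171--195.

\bibitem{gs} A.R. Gover, J. \v Silhan, {\em The conformal Killing equation
on forms -- prolongations and applications}, arXiv:math/0601751.

\bibitem{kob} S. Kobayashi, {\em Fixed points of isometries}, Nagoya Math.
J. {\bf 13} (1958), 63--68.

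\bibitem{kry} W. Kry\'nski, {\em Conformal geodesics and gauged
Killing-Yano forms in dimension four}, arXiv:2610.41008.

\bibitem{sem} U. Semmelmann, {\em Conformal Killing forms on Riemannian
manifolds}, Math. Z. {\bf 245} (2003), 503--527.

\end{thebibliography}
\end{document}
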